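\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Paschke's eigenvalue theorem]{A short proof of Paschke's eigenvalue theorem for free groups, with uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a positive linear combination of the generators of a free group and a positive number interior to its reduced
spectrum, Paschke found an explicit irreducible representation, weakly contained in the regular representation, in
which that number is a simple eigenvalue. We derive his theorem from one sum-of-squares identity. The same argument
shows that there is no other such representation, as he conjectured.
\end{abstract}

\maketitle

\section{Statement of main result}\label{summary}

Fix $n\geq 2$ and a group $G$ with free basis $u_1,\ldots,u_n$. Suppose that $c_1,\ldots,c_n,\lambda$ are positive
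and that
\begin{equation}\label{hyp}
2\max_{1\leq i\leq n}c_i^2-\sum_{i=1}^n c_i^2<\lambda^2<\sum_{i=1}^n c_i^2 .
\end{equation}
Then the system
\begin{equation}\label{system}
\frac{x_j(1+t-x_j)}{t}=\frac{c_j^2}{\lambda^2}\quad(1\leq j\leq n),\qquad t=x_1+\cdots+x_n,
\end{equation}
has exactly one positive solution. Put
\begin{equation}\label{phi}
a_j=\sqrt{\frac{x_j}{t(1+t-x_j)}},\qquad \phi(s)=(-t)^{\gamma(s)}\prod_{j=1}^n a_j^{|s|_j}\quad(s\in G).
\end{equation}
Here $|s|_j$ counts the letters $u_j^{\pm1}$ in the reduced word $s$, and $\gamma(s)$ counts the places where an
inverse generator is immediately followed by a generator. Then $\phi$ is positive definite, and
$\sum_{i=1}^n c_i\phi(su_i)=\lambda\phi(s)$ for every $s$. Its cyclic representation $\pi$ is irreducible, is weakly
contained in the left regular representation, and has $\lambda$ as an eigenvalue of $\sum_{i=1}^n c_i\pi(u_i)$ with
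multiplicity one.

This is the main theorem of Paschke's paper \cite{Paschke2}. Our proof also shows that $\pi$ is, up to equivalence,
the only irreducible representation weakly contained in the regular representation in which $\lambda$ is an
eigenvalue of $\sum_{i=1}^n c_iu_i$.

\section{Introduction}\label{intro}

We identify $G$ with the group of left translations on $\ell^2(G)$, so that
$G\subset C^*_r(G)\subset B(\ell^2(G))$, and we write
$$Y=c_1u_1+\cdots+c_nu_n-\lambda .$$
Following \cite{Paschke2}, call a state $f$ of $C^*_r(G)$ a \emph{reduced eigenstate} if $f(Y^*Y)=0$. This says that
$Y$ annihilates the cyclic vector in the GNS representation of $f$.

Paschke's proof uses two models of $\pi$. The first is built by an inductive limit and a dilation. In it, he obtains
irreducibility and the simplicity of the eigenvalue with the help of Linnell's theorem on zero divisors
\cite{Linnell}. The second lives on the boundary of $G$ and gives weak containment through a theorem of Spielberg
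\cite{Spielberg}. The system (\ref{system}) is handled by a separate study of a rational map. A different approach to
irreducibility was later developed by Hebisch, Kuhn and Steger \cite{HKS}, who note that representations of
Paschke's kind satisfy the hypotheses of their Oddity Theorem. Kuhn, Saliani and Steger \cite{KSS} apply that theorem
to the multiplicative representations of \cite{KS2}. This approach is much more general than ours, and it requires a
substantial theory of boundary realizations.

The uniqueness of the reduced eigenstate is conjectured in \cite{Paschke2}. It is proved in
\cite{Paschke1,Paschke2} for $\lambda$ on the boundary of the spectrum, and Kuhn and Steger \cite{KS1} proved the
analogue for the spectral endpoints of a symmetric combination of the generators and their inverses. Mitchell and
Paschke \cite{MP} solved a related problem for a one-parameter family of operators built from two isometries. We have
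not found an earlier proof of uniqueness in the full range (\ref{hyp}).

Here we prove uniqueness directly, which makes both models unnecessary. In Section \ref{squares} we treat the
constant term of $Y$ on the same footing as the other $n$ terms and establish a sum-of-squares identity. Applied in
$\ell^2(G)$, the identity shows that $Y$ is not invertible, so a reduced eigenstate exists. Applied to a null vector
of $Y$, it shows in Section \ref{eigenstates} that every reduced eigenstate is given by (\ref{phi}). All the
assertions about $\phi$ and $\pi$ follow formally from these two facts. The appendix solves (\ref{system}) by
minimizing a convex function. From operator algebras we need only the continuous functional calculus, extension of
states, and the GNS construction.

Several ingredients are borrowed. The formula for $\phi$ is Paschke's. So is the idea of working with a state on all
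of $B(\ell^2(G))$ and cutting by projections that read the first letter of a word, which he uses on the boundary of
the spectrum \cite[Section 5]{Paschke2}. The passage from a simple eigenvalue to irreducibility appears in
\cite{Paschke1}. Weighted quadratic estimates akin to our identity are familiar from computations of norms of free
operators \cite{AO,PP}. The lemma in the appendix is an instance of symmetric matrix scaling \cite{Brualdi}, and
minimization is a standard way to prove scaling results \cite{Sinkhorn,RS}.

\section{A sum of squares}\label{squares}

The numbers $x_j$ are supplied by Lemma \ref{weights}. Multiplying $c_1,\ldots,c_n,\lambda$ by a common positive
factor affects neither (\ref{system}) nor the assertions to be proved, so we assume that $\lambda=\sqrt t/(1+t)$. Set
$$u_0=1,\qquad c_0=-\lambda,\qquad x_0=1 .$$
From now on indices run over $0,\ldots,n$ unless otherwise stated. Thus $Y=\sum_i c_iu_i$. Define
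$$p_i=\frac{x_i}{1+t},\qquad r_i=\frac{p_i}{c_i}.$$
The system (\ref{system}) and our normalization say that $c_i^2=p_i(1-p_i)$ for every $i$. Hence
\begin{equation}\label{pr}
\sum_i p_i=1,\qquad (1-p_i)r_i=c_i,\qquad (1-p_i)r_i^2=p_i ,
\end{equation}
and
\begin{equation}\label{ra}
r_0=-1/\sqrt t,\qquad r_j=\sqrt t\,a_j\quad(j\geq1).
\end{equation}

For $i\geq1$, let $P_i$ and $Q_i$ be the projections of $\ell^2(G)$ onto the functions supported on the reduced words
beginning with $u_i$ and with $u_i^{-1}$, respectively. Put $P_0=Q_1+\cdots+Q_n$ and $Q_0=1-P_0$. Then
\begin{equation}\label{PQ}
P_iP_j=Q_iQ_j=0\quad(i\neq j),\qquad \sum_iQ_i=1,\qquad u_iQ_i=(1-P_i)u_i .
\end{equation}
The last relation holds by definition for $i=0$. For $i\geq1$ it holds because $u_i$ carries the words beginning with
$u_i^{-1}$ onto the words not beginning with $u_i$. Note that every $P_i$ annihilates $\delta_1$, the basis vector at
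the identity.

Let $B(\ell^2(G))$ act on a Hilbert space $H$ through any unital $*$-representation, which we omit from the notation.
To a vector $\xi\in H$ we attach the vector
$$\eta=-\sum_i r_iP_iu_i\xi .$$
By (\ref{PQ}),
\begin{equation}\label{eta}
\eta=\sum_iP_i\eta,\qquad P_i\eta=-r_iP_iu_i\xi=-r_iu_i(1-Q_i)\xi .
\end{equation}

\begin{lem}\label{identity}
For every $\xi\in H$,
$$\sum_i(1-p_i)\,\|(1-P_i)(u_i\xi-r_i\eta)\|^2=-2\operatorname{Re}\langle Y\xi,\eta\rangle .$$
\end{lem}

\begin{proof}
For any orthogonal sum $v=\sum_iv_i$ we have
$$\sum_ip_i\|v-v_i\|^2=\sum_i(1-p_i)\|v_i\|^2,$$
since both sides equal $\|v\|^2-\sum_ip_i\|v_i\|^2$. We apply this to $\xi=\sum_iQ_i\xi$ and to
$\eta=\sum_iP_i\eta$. Writing $N=\sum_i(1-p_i)\|P_i\eta\|^2$ and using (\ref{pr}), (\ref{PQ}) and (\ref{eta}), we get
\begin{align*}
\sum_i(1-p_i)\|(1-P_i)u_i\xi\|^2&=\sum_i(1-p_i)\|Q_i\xi\|^2=\sum_ip_i\|(1-Q_i)\xi\|^2=N,\\
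\sum_i(1-p_i)r_i^2\|(1-P_i)\eta\|^2&=\sum_ip_i\|(1-P_i)\eta\|^2=N,\\
\sum_i(1-p_i)r_i\langle(1-P_i)u_i\xi,\eta\rangle&=\langle Y\xi,\eta\rangle-\sum_ic_i\langle P_iu_i\xi,\eta\rangle
=\langle Y\xi,\eta\rangle+N .
\end{align*}
The sum in the statement therefore expands to $2N-2\operatorname{Re}(\langle Y\xi,\eta\rangle+N)$.
\end{proof}

\begin{lem}\label{relations}
Suppose that $P_jY\xi=0$ for all $j$. Then $Y\xi=0$, and for all $i$,
\begin{align}
u_iQ_i\xi&=r_i(1-P_i)\eta,\label{rel1}\\
c_iu_i\xi&=(p_i-P_i)\eta .\label{rel2}
\end{align}
\end{lem}

\begin{proof}
Since $\eta=\sum_jP_j\eta$, we have $\langle Y\xi,\eta\rangle=0$. Every square in Lemma \ref{identity} therefore
vanishes, which is (\ref{rel1}). Together with (\ref{eta}) this gives
$$c_iu_i\xi=c_iu_iQ_i\xi+c_iu_i(1-Q_i)\xi=p_i(1-P_i)\eta-(1-p_i)P_i\eta,$$
which is (\ref{rel2}). Summing (\ref{rel2}) over $i$ gives $Y\xi=\eta-\eta=0$.
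\end{proof}

\begin{prop}\label{exists}
A reduced eigenstate exists.
\end{prop}

\begin{proof}
Take $H=\ell^2(G)$. Since $P_j\delta_1=0$ for all $j$, Lemma \ref{relations} shows that $Y\xi=\delta_1$ has no
solution. So $YY^*$ is not invertible. The automorphism of $G$ that inverts each generator induces a unitary on
$\ell^2(G)$ conjugating $Y$ to $Y^*$, so $Y^*Y$ is not invertible either. Evaluation at $0$ is then a state of the
unital $C^*$-algebra generated by $Y^*Y$. Extend it to a state of $C^*_r(G)$.
\end{proof}

\section{Reduced eigenstates}\label{eigenstates}

Call an element $w=u_j^{-1}u_i$ with $i\neq j$ a \emph{block}, with left index $j$ and right index $i$. Since
$u_0=1$, the generators and their inverses are blocks. By (\ref{phi}) and (\ref{ra}), every block satisfies
$$\phi(u_j^{-1}u_i)=-r_ir_j .$$

Cut a reduced word $s\neq1$ into its $\gamma(s)$ two-letter blocks, which cannot overlap, and its remaining single
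letters. This writes $s=w_1\cdots w_m$ with $\phi(s)=\phi(w_1)\cdots\phi(w_m)$. The right index of $w_l$ differs from
the left index of $w_{l+1}$. Indeed, a common nonzero index would be a cancellation, and a common index $0$ would be a
two-letter block that had been cut in half.

Keep $H$ as in Section \ref{squares}, and let $\xi\in H$ be a unit vector with $Y\xi=0$. Put
$$\zeta(s)=s\xi-\phi(s)\xi\qquad(s\in G).$$
Our aim is to show that $\zeta(s)\perp\xi$.

\begin{lem}\label{block}
If $w=u_j^{-1}u_i$ is a block, then $\zeta(w)\in Q_jH$ and $\zeta(w)\perp\xi$.
\end{lem}

\begin{proof}
Using (\ref{PQ}), (\ref{rel2}) and (\ref{eta}) in turn, we find
$$(1-Q_j)w\xi=u_j^{-1}P_ju_i\xi=r_iu_j^{-1}P_j\eta=-r_ir_j(1-Q_j)\xi .$$
This is the first assertion. For the second, put $\alpha_k=\|Q_k\xi\|^2/p_k$ and $\beta_k=\|P_k\eta\|^2/p_k$. Taking
norms in (\ref{rel1}) and (\ref{eta}) gives
$$\alpha_k=\sum_{l\neq k}\frac{p_l}{1-p_k}\,\beta_l,\qquad \beta_k=\sum_{l\neq k}\frac{p_l}{1-p_k}\,\alpha_l .$$
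Substitute the second formula into the first. Because there are at least three indices, this expresses each $\alpha_k$
as an average of $\alpha_0,\ldots,\alpha_n$ in which every weight is positive. Applying this to the largest $\alpha_k$
shows that they are all equal. As $\sum_kp_k\alpha_k=\|\xi\|^2=1$, every $\alpha_k$, and hence every $\beta_k$, is $1$.
Thus $\|P_k\eta\|^2=p_k$ and $\|\eta\|=1$. Now (\ref{rel2}) yields
$$c_ic_j\langle w\xi,\xi\rangle=\langle(p_i-P_i)\eta,(p_j-P_j)\eta\rangle=-p_ip_j,$$
so $\langle w\xi,\xi\rangle=-r_ir_j=\phi(w)$.
\end{proof}

\begin{prop}\label{formula}
We have $\langle s\xi,\xi\rangle=\phi(s)$ for every $s\in G$.
\end{prop}

\begin{proof}
The case $s=1$ is trivial. For $s=w_1\cdots w_m$ cut as above, with first block $w=w_1=u_j^{-1}u_i$, we show by
induction on $m$ that $\zeta(s)\in Q_jH$ and $\zeta(s)\perp\xi$. Lemma \ref{block} is the case $m=1$. For $m>1$, put
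$s'=w_2\cdots w_m$. Then
$$\zeta(s)=w\zeta(s')+\phi(s')\zeta(w),$$
and by Lemma \ref{block} only the term $w\zeta(s')$ needs attention. By induction, $\zeta(s')$ is orthogonal to $\xi$
and lies in $Q_kH$ for some $k\neq i$. From (\ref{PQ}),
$$w\zeta(s')\in u_j^{-1}u_i(1-Q_i)H=u_j^{-1}P_iH\subseteq u_j^{-1}(1-P_j)H=Q_jH .$$
Lemma \ref{block}, applied to the block $w^{-1}=u_i^{-1}u_j$, gives $w^{-1}\xi\in{\mathbb C}\xi+Q_iH$. Hence
$\langle w\zeta(s'),\xi\rangle=\langle\zeta(s'),w^{-1}\xi\rangle=0$.
\end{proof}

Everything announced in Section \ref{summary} now follows.

\begin{thm}\label{main}
Let $c_1,\ldots,c_n,\lambda$ be positive numbers satisfying {\rm(\ref{hyp})}. Then {\rm(\ref{system})} has a unique
positive solution, and the function $\phi$ of {\rm(\ref{phi})} has the following properties.
\begin{enumerate}
\item[(a)] There is exactly one reduced eigenstate, and its restriction to $G$ is $\phi$. In particular, $\phi$ is
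positive definite, $\sum_{i=1}^nc_i\phi(su_i)=\lambda\phi(s)$ for all $s$, and the associated representation $\pi$ is
weakly contained in the left regular representation.
\item[(b)] The kernel of $\pi(Y)$ is one-dimensional and $\pi$ is irreducible. Thus the reduced eigenstate is pure.
\item[(c)] If an irreducible unitary representation $\rho$ is weakly contained in the left regular representation and
$\ker\rho(Y)\neq0$, then $\rho$ is equivalent to $\pi$.
\end{enumerate}
\end{thm}

\begin{proof}
The assertion about (\ref{system}) is Lemma \ref{weights}.

(a) A reduced eigenstate exists by Proposition \ref{exists}. Let $f$ be any one, and extend it to a state of
$B(\ell^2(G))$. The cyclic vector in the GNS representation of the extension is a unit vector annihilated by $Y$, so
$f=\phi$ on $G$ by Proposition \ref{formula}. This determines $f$. The eigenvalue equation is $f(sY)=0$. Weak
containment holds because $\pi$ is the restriction to $G$ of the GNS representation of $C^*_r(G)$ defined by $f$.

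(b) Let $K=\ker\pi(Y)$, and let $\xi_0\in K$ be the canonical cyclic vector. Each unit vector in $K$ defines a reduced
eigenstate, so (a) and polarization give
$$\langle\pi(s)v,v'\rangle=\phi(s)\langle v,v'\rangle\qquad(s\in G,\ v,v'\in K).$$
A vector in $K$ orthogonal to $\xi_0$ is therefore orthogonal to $\pi(G)\xi_0$, and so is zero. Thus
$K={\mathbb C}\xi_0$. An operator commuting with $\pi(G)$ preserves $K$, so it multiplies the cyclic vector $\xi_0$ by
a scalar and is itself that scalar.

(c) A unit vector in $\ker\rho(Y)$ is cyclic for $\rho$, and its matrix coefficient is $\phi$ by (a).
\end{proof}

\section{Further observations}\label{further}

Lemma \ref{relations} also accounts for the boundary representation found in \cite[Section 4]{Paschke2}. Suppose
$Y\xi=0$. Equation (\ref{rel2}) with $i=0$ gives $P_0\eta=t^{-1/2}P_0\xi$ and $P_j\eta=-t^{1/2}P_j\xi$ for $j\geq1$.
For $i\geq1$ the same equation then reads
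$$u_i\xi=\Bigl(a_iP_0+a_i^{-1}P_i-ta_i\sum_{j\neq0,i}P_j\Bigr)\xi .$$
The three coefficients are the three values of Paschke's cocycle at $u_i$. In his model $\xi$ is the constant function
$1$, and $-\eta$ is the vector $h$ of \cite[Section 5]{Paschke2}.

Multiplying the generators by scalars of modulus one defines an automorphism of $C^*_r(G)$. So the reduced eigenstate
exists and is unique whenever $c_1,\ldots,c_n,\lambda$ are nonzero complex numbers whose moduli satisfy (\ref{hyp}).
We make no claim about $\lambda=0$, or about the broader conjecture of \cite{Paschke1} concerning arbitrary elements of
the group algebra.

\section{Appendix --- the numbers $x_j$}\label{appendix}

This section uses nothing from Sections \ref{squares}--\ref{further} except the conventions that $c_0=-\lambda$ and
that indices run over $0,\ldots,n$.

\begin{lem}\label{weights}
If {\rm(\ref{hyp})} holds, then {\rm(\ref{system})} has exactly one positive solution.
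\end{lem}

\begin{proof}
Condition (\ref{hyp}) says that $c_k^2<\sum_{i\neq k}c_i^2$ for every $k$. The formulas
$y=\lambda t^{-1/2}(1,x_1,\ldots,x_n)$ and $x_j=y_j/y_0$ give a bijection between the positive solutions of
(\ref{system}) and those of
$$y_k\sum_{i\neq k}y_i=c_k^2\qquad(0\leq k\leq n).$$
With $y_i=e^{z_i}$, the latter are the critical points on ${\mathbb R}^{n+1}$ of
$$F(z)=\sum_{i<j}e^{z_i+z_j}-\sum_ic_i^2z_i .$$
There are at least three indices, so the sums $z_i+z_j$ with $i<j$ determine $z$. Hence $F$ is strictly convex and has
at most one critical point. It remains to show that $F$ attains its minimum.

We claim that $F(\tau z)\to\infty$ as $\tau\to+\infty$, for each $z\neq0$. This is clear if $z_i+z_j>0$ for some
$i<j$. Otherwise it suffices to check that $\sum_ic_i^2z_i<0$. That is immediate if no coordinate is positive. If
$z_k>0$, then $z_i\leq-z_k$ for all $i\neq k$, so
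$$\sum_ic_i^2z_i\leq z_k\Bigl(c_k^2-\sum_{i\neq k}c_i^2\Bigr)<0 .$$
This proves the claim. The closed convex set $\{F\leq F(0)\}$ thus contains $0$ but no ray from $0$. It is therefore
compact, and $F$ attains its minimum on it.
\end{proof}

\end{document}
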